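\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\pd}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\td}{\tilde}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Time-Periodic Spacetimes\\[4pt] of an Unpolarized Dirac Fermion}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We construct exact solutions of the four-dimensional Einstein-Dirac equations
that are periodic in time, non-stationary and asymptotically flat. They exist
for every frequency above the fermion mass, are real analytic on
$\mathbb R^4$, and are causally geodesically complete. The source is a
spin-averaged fermion, or equivalently two spinors of opposite spin. As in
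Mei's approximate solution, the spinor is a standing wave that falls off as
the inverse radius, and the curvature oscillates at the inverse square. Three
conserved quantities of the wave control the far field. When they vanish, the
metric approaches the Schwarzschild metric.

\newpage

\section{Introduction}

A Dirac field that carries its own gravitational field is one of the simplest
models of a particle in general relativity. Mei \cite{mei} looked for such a
configuration with a time-dependent metric that is flat at spatial infinity.
He found an axisymmetric expansion in the inverse radius $1/x$ which solves
the field equations up to order $1/x^2$. Its spinor is a standing wave of size
$1/x$ with frequencies $\pm w$, where $w$ exceeds the mass $\mu$. Its scalar
curvature oscillates as $\sin(2wt)/x^2$. The expansion is singular on the axis
and does not reach the centre. It was left open whether a well behaved exact
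solution can look like this.

The known particle-like solutions are of a different kind: the metric is
stationary and $w<\mu$. Finster, Smoller and Yau \cite{fsy} found static ones
numerically for two spinors of opposite spin, and existence was proved by Rota
Nodari \cite{rn} and Stuart \cite{stuart}. Spinning ones with a single spinor
were computed by Herdeiro, Perapechka, Radu and Shnir \cite{hprs}. On the
time-dependent side, there are numerical evolutions of the static solutions
\cite{dpk} and a global existence theorem for small localized data, whose
solutions disperse \cite{lmz}.

There are also reasons to doubt that a periodic solution exists. In vacuum,
and with Maxwell or massless scalar fields, periodic spacetimes that are
sufficiently regular at infinity are stationary there \cite{bst,as}. Periodic
nonlinear Klein-Gordon waves with $1/x$ tails do exist in flat space
\cite{scheider}. With gravity, however, a scalar tail of this kind has
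infinite mass and destroys asymptotic flatness \cite{page,gff}.

Here we prove that exact, everywhere regular solutions with Mei's far-field
behaviour exist for every $w>\mu$. To our knowledge they are the first
periodic, non-stationary, asymptotically flat solutions of the Einstein-Dirac
equations. The mechanism is visible at leading order in \cite{mei}: negative
frequencies carry negative energy, so the mean energy and pressure of the tail
can cancel. We show that the cancellation can be made exact in the nonlinear
theory, with all higher harmonics present.

We change Mei's setting in one respect. We average the source over the two
spin states, as is usual for spherical solutions \cite{fsy,weinbaum}. We do
not solve the axisymmetric problem for a pure spin state, and we do not
continue his particular coefficients. As in \cite{mei}, the spinor is
unquantized and is not normalizable.

The theorem is stated, and the solution constructed, in Section 2. The radius
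serves as the evolution variable, as in the method of spatial dynamics
\cite{kirch}. Section 3 derives the sharp fall-off and the mass. Section 4 is
a summary.

\section{The Solution}

We use the field equations and units of \cite{mei}, for two spinors
$\sqrt\ep\,\psi_1$ and $\sqrt\ep\,\psi_2$ of mass $\mu>0$:
\begin{equation}
(\gamma^\nu D_\nu+\mu)\psi_A=0,\qquad
G_{\nu\rho}=\frac\ep2\sum_{A=1,2}
\Rea\big(i\psi_A^\dagger\gamma^0\gamma_{(\nu}D_{\rho)}\psi_A\big).
\label{ED}
\end{equation}
Here $\gamma^0=-i\beta$ and $\gamma^j=-i\beta\alpha^j$, with Dirac's standard
matrices $\alpha^j,\beta$. Let $y=xn\in\mathbb R^3$ with $|n|=1$, and let
$\chi_1,\chi_2$ be an orthonormal basis of $\mathbb C^2$. The ansatz is
\begin{equation}
ds^2=e^{2u}(-dt^2+dx^2)+r^2d\Omega^2,\qquad
\psi_A=\frac1{re^{u/2}}\begin{pmatrix}F\chi_A\\-iH\,(y\cdot\sigma)\chi_A
\end{pmatrix},\label{ansatz}
\end{equation}
where $u,r,F,H$ depend on $(t,x)$. The frame is $e_0=e^{-u}\pd_t$,
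$e_i=e^{-u}n_i\pd_x+(x/r)(\delta_{ij}-n_in_j)\pd/\pd y^j$. The source in
(\ref{ED}) is then that of one fermion with spin density matrix
$\frac12{\bf1}$.

The reduction is standard \cite{fsy,dpk}. The totally antisymmetric part of
the spin connection vanishes by reflection symmetry, and the factor $re^{u/2}$
removes the rest of it from the Dirac equation. With $\Psi=(F,xH)^T$, that
equation is
\begin{equation}
\Psi_x=i\sigma_2(i\pd_t-B)\Psi,\qquad B=b\sigma_3+c\sigma_1,\quad
b=\mu e^u,\quad c=-e^u/r.\label{dirac}
\end{equation}
Define
\begin{gather*}
S=\Psi^\dagger\sigma_3\Psi,\qquad P=\Psi^\dagger\sigma_1\Psi,\qquad
\Theta=bS+cP,\\
E=\Rea(i\Psi^\dagger\Psi_t),\qquad Q=-\Rea(i\Psi^\dagger\sigma_2\Psi_t),
\qquad\Pi=E-\Theta.
\end{gather*}
Equation (\ref{dirac}) implies the conservation laws
\begin{equation}
\Pi_x-Q_t=-\Psi^\dagger B_x\Psi,\qquad E_t-Q_x=\Psi^\dagger B_t\Psi.
\label{cons}
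\end{equation}
The connection enters the source only through the axial current, which cancels
in the sum over $A$. The $tt$, $tx$ and $xx$ components of the source are
$\ep(E,Q,\Pi)/r^2$, and its trace gives the scalar curvature
\begin{equation}
R=\ep\mu e^{-u}S/r^2.\label{scal}
\end{equation}
Write $\Box=\pd_x^2-\pd_t^2$ and $(\pd f)^2=f_x^2-f_t^2$. Einstein's equations
consist of two wave equations,
\begin{equation}
\Box(r^2)=2e^{2u}-\ep\Theta,\qquad
\Box u+\frac{\Box r}r=\frac{\ep cP}{2r^2},\label{wave}
\end{equation}
and two constraints,
\begin{equation}
\begin{split}
\cC_1&:=-(r^2)_{tt}+u_x(r^2)_x+u_t(r^2)_t+r_x^2+r_t^2-e^{2u}-\ep\Pi=0,\\
\cC_2&:=-(r^2)_{tx}+u_t(r^2)_x+u_x(r^2)_t+2r_tr_x-\ep Q=0.
\end{split}\label{constr}
\end{equation}
If (\ref{dirac}) and (\ref{wave}) hold, the Bianchi identity gives
\begin{equation}
\pd_x\cC_1=\pd_t\cC_2,\qquad\pd_x\cC_2=\pd_t\cC_1.\label{bianchi}
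\end{equation}

Fix $w>\mu$. Spinors will be Fourier series
$\Psi=\sum\Psi_\om(x)e^{-i\om t}$ over the odd multiples $\om$ of $w$, and
metric functions will be series over the even multiples. A bar denotes the
time average, and $\td f=f-\bar f$. For odd multiples put
$k_\om=\sqrt{\om^2-\mu^2}$. A \emph{profile} $a=(a_\om)$ is a finite set of
complex amplitudes. It defines a regular Dirac wave in flat space,
\[
\Psi^a=\sum_\om a_\om e^{-i\om t}\left(\frac{\sin k_\om x}{k_\om},\
\frac1{\om+\mu}\Big[\cos k_\om x-\frac{\sin k_\om x}{k_\om x}\Big]\right)^T,
\]
and three moments
\[
m_j(a)=\sum_\om\frac{|a_\om|^2}{(\om+\mu)\,k_\om^{2j}},\qquad j=0,1,2.
\]
We call $a$ \emph{admissible} if $m_0(a)=m_1(a)=0$, if $\Gamma:=m_2(a)\ge0$,
and if $a$ is nonzero at three or more different values of $|\om|$.

\begin{theorem}
Let $w>\mu>0$ and let $a$ be admissible. For all sufficiently small $\ep>0$,
equations (\ref{ED}) have a real analytic solution on $\mathbb R^4$ with the
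following properties.

{\rm(a)} The metric is spherically symmetric, globally hyperbolic and causally
geodesically complete. It is invariant under $t\to t+\pi/w$, and the spinors
change sign under this map.

{\rm(b)} No rotation-invariant open set carries a timelike Killing field.

{\rm(c)} Outside a timelike cylinder the solution has the form (\ref{ansatz})
with $x\ge x_0$. Uniformly in $t$ and $x\geq x_0$,
\begin{equation}
\Psi=\sum_\om\frac{a_\om}{k_\om}e^{-i\om t}
\Big(\sin\theta_\om,\ \frac{k_\om\cos\theta_\om}{\om+\mu}\Big)^T
+O(\ep)+O(1/x),\label{tail}
\end{equation}
where $\theta_\om=k_\om x-(\mu^2/k_\om)\int_{x_0}^x\bar u$.

{\rm(d)} If $\Gamma=0$, there are constants $M$ and $x_*$ such that
\[
u=-M/x+O(x^{-3/2}),\qquad r=x-2M\log x+x_*+O(x^{-1/2}).
\]
If $\Gamma>0$, then $u=O(x^{-1-\nu})$ and $r=x+x_*+O(x^{-\nu})$, where $\nu>0$
solves $\nu(1+\nu)=\ep\mu^4\Gamma/2$.
\end{theorem}

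The first case of (d) is the Schwarzschild metric of mass $M$ in the tortoise
coordinate, up to $O(x^{-3/2})$. The second case has zero mass.

All three moments vanish whenever $|a_{\pm\om}|^2=\kappa_\om(\om\pm\mu)$ for
$\om>0$, with arbitrary $\kappa_\om\ge0$. Since the moments form a Vandermonde
system in $k_\om^{-2}$, nearby profiles realize $\Gamma>0$. The profile closest
to Mei's has $a_{\pm w}=k_w\sqrt{w\pm\mu}$, together with
$a_{\pm\om}=\delta\sqrt{\om\pm\mu}$ for $\om=3w,5w$ and a small $\delta>0$.
For it, (\ref{scal}) and (\ref{tail}) give, as $x\to\infty$,
\begin{equation}
R=\frac{2\ep\mu}{x^2}\big[k_w\cos2wt-w\cos2\theta_w+O(\delta)+O(\ep)+o(1)\big].
\label{Rtail}
\end{equation}
So the time dependence persists at the order found in \cite{mei}.

We now prove (a), (b) and (c). On functions of $t$ we use the norms
\[
\|f\|_m=\sum_\om(1+|\om|)^me^{|\om|}|f_\om|,
\]
which define Banach algebras $A^m$. On functions of mean zero, $\pd_t^{-1}$
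denotes the primitive of mean zero. The radius $x_0$ will be fixed before
$\ep$, and constants may depend on it unless we say otherwise. By $\hat a$ we
mean a profile near $a$ with the same support.

\subsection*{The central region}

\begin{lemma}\label{centre}
Fix $x_0$. For $(\ep,s,\hat a)$ near $(0,0,a)$, equations (\ref{ED}) have a
periodic solution on $0\le x\le x_0+1$, analytic in $(t,y)$ and in the
parameters. At the centre, $u=\log(r/x)=s$ and
$F/x=\sum\hat a_\om e^{-i\om t}$. The functions $u,r,\Psi$ extend
holomorphically, with uniform bounds, to $|{\rm Im}\,t|<3/2$ and a fixed
complex neighbourhood of $x_0$. For $\ep=0$ one has $u=s$ and $r=e^sx$, and
for $\ep=s=0$ one has $\Psi=\Psi^{\hat a}$.
\end{lemma}

\begin{proof}
Put $\rho=\log(r/x)$ and $\tau=u-\rho$. Then $cP=-2e^\tau\Rea(F^*H)$, and
(\ref{wave}) and (\ref{dirac}) become
\begin{align*}
x^2\Box\rho+4x\rho_x+2x^2(\pd\rho)^2-(e^{2\tau}-1)
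&=-\tfrac\ep2e^{-2\rho}\Theta,\\
x^2\Box(\tau+2\rho)+2x\rho_x+x^2(\pd\rho)^2&=\tfrac\ep2e^{-2\rho}cP,\\
xF_x-e^\tau F&=x^2(i\pd_t+b)H,\\
xH_x+(1+e^\tau)H&=(b-i\pd_t)F.
\end{align*}
Let $L$ be the largest $|\om|$ in the support of $a$. Consider series
$\sum f_{j\om}x^je^{-i\om t}$ restricted to $|\om|\le Lj$, with norm
$\sum(1+j)^mx_1^j|f_{j\om}|$. They form Banach algebras, and both $x\pd_x$ and
$\pd_t$ lower $m$ by one. Take $\rho-s$ and $\tau$ even in $x$, starting at
$j=2$, with $m=2$. Take $F-x\sum\hat a_\om e^{-i\om t}$ and $H$ odd in $x$,
starting at $j=3$ and $j=1$, with $m=1$. The four equations define an analytic
map into the corresponding spaces with $m=0$.

At $\ep=s=0$, $\hat a=a$ we have the flat solution, where the derivative of
this map is block triangular. Up to operators of norm $O(x_1^2)$, the diagonal
blocks act on the coefficients of $x^j$ by
\[
\begin{pmatrix}j^2+3j&-2\\2j^2&j^2-j\end{pmatrix},\qquad
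\begin{pmatrix}j-1&0\\\om-\mu&j+2\end{pmatrix}.
\]
For $j=1$ only the last entry of the second matrix is present. The first
matrix has determinant $j^2(j+1)^2$, so its inverse is $O(j^{-2})$. The
inverse of the second is $O(j^{-1})$, since $|\om|\le Lj$. For small $x_1$ the
implicit function theorem gives a solution, convergent for
$|x|e^{L|{\rm Im}\,t|}<x_1$. The parities and $\tau=O(x^2)$ make the metric,
the frame and $\psi_A$ analytic at $y=0$. The constraints vanish at $x=0$,
hence everywhere by (\ref{bianchi}).

For $x>0$, (\ref{dirac}) and (\ref{wave}) form a semilinear hyperbolic system
with $x$ as the evolution variable. It is well posed with the metric functions
and their $x$-derivatives in $A^2\times A^1$ and $\Psi\in A^1$. The same holds
with the weight $e^{2|\om|}$ in place of $e^{|\om|}$, and the data at
$x=x_1e^{-3L}$ lie in these stronger spaces. The flat solution exists up to
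$x_0+1$, so nearby solutions do too, and they depend analytically on the
parameters. They are holomorphic in $|{\rm Im}\,t|<2$. The Cauchy-Kovalevskaya
theorem gives the extension in $x$.
\end{proof}

The coordinates $(t^c,x^c)$ of Lemma \ref{centre} need not be asymptotically
Minkowskian. We therefore allow a change
\[
t^c\pm x^c=U_\pm\big(t\pm(x-x_0)\big),\qquad
U_\pm(t)=t+\xi_0(t)\pm\big(x_0+\xi_1(t)\big),
\]
with $\xi_0,\xi_1\in A^3$ of mean zero. It preserves the form of the
equations. It adds $\frac12\log(U_+'U_-')$ to $u$, and it multiplies the
component of $\Psi$ with $\sigma_2=\pm1$ by $\sqrt{U_\mp'}$.

In the exterior $x\ge x_0$ we use the unknown $h=(z,\lambda)$, where
\[
z=r^2-x^2,\qquad\lambda=u+\log(r/x).
\]
Put $\xi=(\xi_0,\xi_1,s)$. The transformed central solution has Cauchy data on
$x=x_0$,
\[
{\cal D}=(z,z_x,\lambda,\lambda_x)\in(A^2\times A^1)^2,\qquad\Psi\in A^1.
\]
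They depend analytically on $(\ep,\xi,\hat a)$, as one sees by expanding the
compositions in Taylor series in the algebra $A^3$. Thus
\begin{equation}
{\cal D}={\cal B}\xi+O(\ep+\|\xi\|^2),\qquad
\Psi=\Psi^{\hat a}(x_0)+O(\ep+\|\xi\|).\label{data}
\end{equation}
With $\varrho=r-x$, the linear map $\cal B$ is given by
\begin{equation}
\begin{gathered}
\varrho=sx_0+\xi_1,\qquad\varrho_x=u=s+\pd_t\xi_0,\qquad u_x=\pd_t^2\xi_1,\\
{\cal B}\xi=\big(2x_0\varrho,\ \ 2\varrho+2x_0\varrho_x,\ \ u+\varrho/x_0,\ \
u_x+\varrho_x/x_0-\varrho/x_0^2\big).
\end{gathered}\label{B}
\end{equation}

\subsection*{The exterior region}

Equations (\ref{wave}) read
\begin{equation}
\cL h=N(h)+\ep\Big(-\Theta,\frac{cP}{2r^2}\Big),\quad
\cL h=\Big(\Box z-4\lambda+\frac{2z}{x^2},\
\Box\lambda+\frac{z_x}{x^3}-\frac{2z}{x^4}\Big),\label{ext}
\end{equation}
where
\[
N_1=2e^{2u}-2-4\lambda+\frac{2z}{x^2},\qquad
N_2=-\frac{(\pd r)^2}{r^2}+\frac1{x^2}+\frac{z_x}{x^3}-\frac{2z}{x^4}.
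\]
For unknowns $h$ and sources $f=(f_1,f_2)$ we use the norms
\begin{align*}
|h|&=\sup_{x\ge x_0}\Big\{\|\td z\|_2+\|\td z_x\|_1
+x^2\big(\|\td\lambda\|_2+\|\td\lambda_x\|_1\big)+x^{3/4}|V|\Big\},\\
|f|_*&=\sup_{x\ge x_0}\Big\{x^2\|\td f_1\|_1+x^3\|\td f_2\|_1
+x^{3/4}\big(|\bar f_1|+x^2|\bar f_2|\big)\Big\},
\end{align*}
with $V=(\bar z/x^2,\ \bar z'/x,\ \bar\lambda,\ x\bar\lambda')$. Both $N_1$ and
$x^2N_2$ are analytic functions of $\lambda$, $z/x^2$, $z_x/x$, $z_t/x$ that
vanish to second order. Their oscillating parts contain at least one
oscillating factor. Hence, for small $|h|$,
\begin{equation}
(\td N_1,\ \td N_2,\ \bar N_1,\ \bar N_2)
=|h|^2\,O(x^{-11/4},\ x^{-15/4},\ x^{-3/2},\ x^{-7/2}).\label{N}
\end{equation}
In particular $|N(h)|_*\le C|h|^2$.

\begin{lemma}\label{linear}
Let $x_0$ be large. Given $f$ and $d\in(A^2\times A^1)^2$, there is a unique
pair $(h,\xi)$ of finite norm such that $\cL h=f$ and the Cauchy data of $h$
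equal ${\cal B}\xi+d$, with no condition imposed on $\bar\lambda'(x_0)$. It
satisfies $|h|+\|\xi\|\le C(|f|_*+\|d\|)$.
\end{lemma}

\begin{proof}
The means and the oscillating parts decouple. On functions of mean zero, the
propagator of $\Box$ in $x$ is uniformly bounded on $A^2\times A^1$. Suppose
first that $f=d=0$, and take a trial function $\td z$ with
$\|\td z\|_2+\|\td z_x\|_1\le\zeta$. The constants in the following three
steps do not depend on $x_0$.

Integrating the second equation inwards from infinity gives
$\|\td\lambda\|_2+\|\td\lambda_x\|_1\le C\zeta/x^2$. The last two components of
(\ref{B}) then determine $\xi_0,\xi_1$, of norm at most $C\zeta/x_0^2$. The
first two components give data for $\td z$ of norm at most $C\zeta/x_0$, and
integrating the first equation outwards gives a new $\td z$ of norm at most
$C\zeta/x_0$. For large $x_0$ this is a contraction. The terms $f$ and $d$ add
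a bounded inhomogeneous part.

The means satisfy an Euler system
$xV'={\sf A}V+(0,\bar f_1,0,x^2\bar f_2)$ with characteristic polynomial
$j^2(j+1)^2$. Integrate the components with exponent $0$ from infinity and
those with exponent $-1$ from $x_0$. This gives a solution $V=O(x^{-3/4})$. In
the linearized variables $\varrho=z/(2x)$ and $u=\lambda-\varrho/x$, the
decaying homogeneous solutions are spanned by $(\varrho,u)=(1,0)$ and
$(2\log x,1/x)$. Their values of $(\varrho,\varrho',u)$ at $x_0$, and the
contribution of $s$, are
\[
(1,0,0),\qquad(2\log x_0,\,2/x_0,\,1/x_0),\qquad(x_0,1,1).
\]
These vectors are independent, so the three conditions on the means can be met
in exactly one way.
\end{proof}

The source $\Theta$ in (\ref{ext}) does not decay, so Lemma \ref{linear} does
not apply to it directly. Part (ii) of the next lemma deals with this.

\begin{lemma}\label{spinor}
Let $x_0$ be large and $|h|$ small. Let $\Psi$ solve (\ref{dirac}) for
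$x\ge x_0$, with $\|\Psi(x_0)-\Psi^{\hat a}(x_0)\|_1\le\eta\le1$. Then
$\|\Psi\|_1$ is bounded, and the limits
\[
\Pi^\infty_\om=\lim_{x\to\infty}\Psi_\om^\dagger(\om-\mu\sigma_3)\Psi_\om
\]
exist and are approached at the rate $x^{-3/4}$. Put
$\cM_j=\sum_\om\Pi_\om^\infty/k_\om^{2j}$.

{\rm(i)} One has $\cM_j=m_j(\hat a)+O(\eta+|h|)$. Also (\ref{tail}) holds with
$\hat a$ and $O(\eta+|h|)$ in place of $a$ and $O(\ep)$.

{\rm(ii)} The solution of $\Box Z=\Theta-\mu^2\cM_1$ with zero Cauchy data at
$x_0$ satisfies $|(Z,0)|\le C$.
\end{lemma}

\begin{proof}
The matrix $i\sigma_2(\om-\bar B)$ has eigenvalues $\pm iK_\om$, where
$K_\om^2=\om^2-\bar b^2-\bar c^2$. Its eigenvectors are
$\big(1,(\bar c\pm iK_\om)/(\om+\bar b)\big)^T$. Since $w>\mu$, the matrix
$T_\om$ of eigenvectors, its inverse and their derivatives in $\bar b,\bar c$
are bounded uniformly in $\om$. Write
\[
\Psi_\om=T_\om e^{i\vartheta_\om\sigma_3}C_\om,\qquad
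\vartheta_\om=\int_{x_0}^xK_\om.
\]
The linear equation for $(C_\om)$ involves only $T_\om'=O(x^{-7/4})$ and
$\td B=O(|h|x^{-2})$, multiplied by bounded matrices. By Gronwall's
inequality, $(C_\om)$ is bounded in the norm $\|\cdot\|_1$ and converges at
the rate $x^{-3/4}$. This gives
$\Pi^\infty_\om=2(\om-\mu)|C_\om(\infty)|^2$. For $\Psi^{\hat a}$ in flat
space, the value is $|\hat a_\om|^2/(\om+\mu)$.

Compare with the flat case, where $T_\om'=O(x^{-2})$. The matrices $T_\om'$
differ by $O(|h|x^{-7/4})$. The phases differ by
\[
-\frac{\mu^2}{k_\om}\int_{x_0}^x\bar u+O(|h|)=O(|h|x^{1/4}).
\]
So the two equations for $(C_\om)$ differ by an operator of norm
$O(|h|x^{-7/4})$. This is integrable, and the solutions differ by
$O(\eta+|h|)$ for all $x$. Part (i) follows.

For (ii), set $X_1=\td Z-\pd_t^{-2}\td\Pi$ and
$X_2=\td Z_x-\pd_t^{-1}\td Q$. By (\ref{cons}),
\[
\pd_xX_1=X_2+\pd_t^{-2}(\Psi^\dagger B_x\Psi)^\sim,\qquad
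\pd_xX_2=\pd_t^2X_1+\pd_t^{-1}(\Psi^\dagger B_t\Psi)^\sim.
\]
The sources are $O(x^{-7/4})$, so $(X_1,X_2)$ is bounded in $A^2\times A^1$.
Since $\Pi$ and $Q$ are bounded in $A^0$, the pair $(\td Z,\td Z_x)$ is bounded
too. For the mean, let $S_\om=\Psi_\om^\dagger\sigma_3\Psi_\om$ and
$P_\om=\Psi_\om^\dagger\sigma_1\Psi_\om$. Equation (\ref{dirac}) gives
$P_\om'=2\mu|\Psi_\om|^2-2\om S_\om+O(x^{-3/4})$, and hence
\begin{equation}
S_\om=\frac{\mu\Pi_\om^\infty}{k_\om^2}-\frac{\om P_\om'}{2k_\om^2}
+O(x^{-3/4}),\label{Smode}
\end{equation}
with errors summable in $\om$. Thus $\bar\Theta-\mu^2\cM_1$ is the derivative
of a bounded function, plus $O(x^{-3/4})$. This gives $\bar Z'=O(x^{1/4})$.
\end{proof}

\subsection*{Matching the two regions}

Fix $x_0$ as in Lemmas \ref{linear} and \ref{spinor}. Choose three nonzero
amplitudes of $a$ with different $|\om|$, and let $\hat a$ vary only through
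their moduli. The Jacobian $J$ of $m=(m_0,m_1,m_2)$ in these variables at $a$
is a Vandermonde matrix times an invertible diagonal matrix. Hence it is
invertible. Consider the convex set
\[
{\cal K}=\big\{(h,\xi,\hat a):\ |h|+\|\xi\|\le K_1\ep,\quad
|\hat a-a|\le K_2\ep\big\}.
\]
Given a point of $\cal K$, take the data (\ref{data}) and solve (\ref{dirac})
in the metric $h$. Define a new pair $(h^+,\xi^+)$ by
\[
\cL h^+=N(h)+\ep\Big(-\Theta+\mu^2\cM_1,\ \frac{cP}{2r^2}\Big),
\]
with the boundary conditions of Lemma \ref{linear} for
$d={\cal D}-{\cal B}\xi$. That lemma applies to $h^++\ep(Z,0)$, because Lemma
\ref{spinor}(ii) bounds $|\cL(Z,0)-(\Box Z,0)|_*$. Finally, update the three
moduli by
\[
\hat a^+=\hat a-J^{-1}\big(\cM-m(a)\big).
\]
By (\ref{data}), (\ref{N}) and the two lemmas, for small $\ep$,
\[
|h^+|+\|\xi^+\|\le C(\ep+K_1^2\ep^2),\qquad
|\hat a^+-a|\le C\big((1+K_1)\ep+K_2^2\ep^2\big),
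\]
with $C$ independent of $K_1$ and $K_2$. Choosing $K_1$, then $K_2$, then
$\ep$, we obtain a map of $\cal K$ into itself.

Give $\cal K$ the topology of convergence of $\hat a$, of $s$, and of every
Fourier coefficient, those of $h$ converging in $C^1_{\rm loc}$. Then $\cal K$
is a closed convex subset of a Fr\'echet space. Its image is relatively
compact, since the equation bounds each coefficient of $h^+$ in
$C^2_{\rm loc}$. Convergence in $\cal K$ implies locally uniform convergence
in the norms $\|\cdot\|_m$ with slightly smaller $m$. So the data, $\Psi$ and
the sources converge locally. The uniform decay rates then give convergence of
$\cM_j$ and of the integrals from infinity, and the map is continuous. The
Schauder-Tychonoff theorem provides a fixed point.

At the fixed point
\begin{equation}
(\cM_0,\cM_1,\cM_2)=(0,0,\Gamma),\label{tuned}
\end{equation}
so (\ref{dirac}) and (\ref{wave}) hold in the exterior. The Cauchy data agree
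with those of the central solution, except that $u_x$ may differ by a constant
$d_0$. The central data satisfy the constraints, so
$\bar\cC_1(x_0)=d_0(2x_0+O(\ep))$. By (\ref{bianchi}), $\bar\cC_1$ does not
depend on $x$. By (\ref{constr}) and $|h|<\infty$, it tends to $-\ep\cM_0=0$ at
infinity. Therefore $d_0=0$.

The exterior solution thus continues the central one, and it satisfies the
constraints by (\ref{bianchi}). It is analytic in $t$, and hence also in $x$
by the Cauchy-Kovalevskaya theorem. We have obtained an analytic periodic
solution on $\mathbb R^4$. Part (c) follows from Lemma \ref{spinor}(i).

To finish (a), note that the two coordinate systems differ by $O(\ep)$ on
their overlap. Joining them with a cutoff gives global coordinates $(t,y)$ in
which the metric is $O(\ep)$-close to the Minkowski metric and
$|\pd g|\le C\ep(1+|y|)^{-7/4}$. Causal curves have velocity $v=dy/dt$ with
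$|v|\le2$, so the level sets of $t$ are Cauchy surfaces. Along a causal
geodesic, let $\dot t>0$ be the derivative of $t$ with respect to proper time
or an affine parameter. Then
\[
|dv/dt|+|d\log\dot t/dt|\le C\ep(1+|y|)^{-7/4}.
\]
If $\dot t\ge2$ at some point, the velocity $v_0$ there has $|v_0|\ge3/4$. As
long as $|v-v_0|\le1/4$, the component of $y$ along $v_0$ grows at a rate of at
least $1/2$. The right side then has integral $O(\ep)$. So $v$ never leaves
this range, and $\log\dot t$ changes by $O(\ep)$. In every case $\dot t$ is
bounded above, and the geodesic is complete.

For (b), suppose that a connected invariant open set carries a timelike
Killing field. Its average over rotations is a timelike Killing field that
preserves the family of orbits. It annihilates both $r$ and $R$. Hence
$dr\wedge dR=0$ on an open set, and everywhere by analyticity. But at the
centre $dr=e^sdx$, while (\ref{scal}) gives
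\[
R=\ep\mu e^{-3s}\Big|\sum\hat a_\om e^{-i\om t}\Big|^2.
\]
This is not constant, since $\hat a$ contains more than one frequency. The
contradiction proves (b).

\section{Conserved Quantities}

For a free wave, $\Pi_\om^\infty$ is the asymptotic flux of radial momentum in
the mode $\om$, and it has the sign of $\om$. Averaged over the oscillations in
$t$ and $x$, the radial pressure and the energy density of the tail are
$\ep\cM_0/x^2$ and $\ep(\cM_0+\mu^2\cM_1)/x^2$. Both vanish by (\ref{tuned}).

This alone does not give a finite mass. The modes exchange momentum through
the oscillating metric, at a rate of order $x^{-2}$. That could leave an
energy density of order $x^{-3}$, and with it a logarithmically divergent
mass. We show that the exchange conserves $\cM_1$ to the accuracy needed, and
deduce (d).

We write $[q]$ for a term $O(x^{-q})$, and $[q]'$ for the $x$-derivative of
such a term. Call a function of several frequencies \emph{tame} if it is
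bounded by a constant times a power of the largest $|\om|$. Because our norms
have an exponential weight, tame factors, including time derivatives, do not
affect any of the estimates below.

Let $p=(\om,k)$ run over the momenta with $k=\pm k_\om$, and expand
\[
\Psi=\sum_pA_p(x)v_pe^{-i\om t},\qquad v_p=\Big(1,\frac{ik}{\om+\mu}\Big)^T.
\]
One has $(\om-\mu\sigma_3)v_p=k\sigma_2v_p$. Equation (\ref{dirac}) and its
derivative give
\begin{equation}
A_p'=ikA_p+[\tfrac34],\qquad A_p''=-k^2A_p+[\tfrac34].\label{amp}
\end{equation}
For two momenta $p_1,p_2$ put
\[
X_{12}=A_{p_1}A_{p_2}^*\,v_{p_2}^\dagger\sigma_3v_{p_1}\,
e^{-i(\om_1-\om_2)t},\qquad q_{12}=(\om_1-\om_2)^2-(k_1-k_2)^2.
\]
Then $S=\sum X_{12}$. The terms with $p_1=p_2$ sum to
$\mu\cM_1+[\frac34]=[\frac34]$.

The following lemma is a quantitative form of the familiar rigidity of
two-body collisions in one space dimension.

\begin{lemma}\label{kin}
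{\rm(i)} The function $1/q_{12}$ is tame on $p_1\ne p_2$.

{\rm(ii)} If four momenta satisfy $\sum\om_i=0$, then $\sum1/k_i$ equals
$\sum k_i$ times a tame function.
\end{lemma}

\begin{proof}
Put $\zeta=(\om+k)/\mu$, so that $1/\zeta=(\om-k)/\mu$. The functions $\zeta$,
$1/\zeta$ and $1/(\zeta^2-1)=\mu/(2k\zeta)$ are tame. We have
\[
q_{12}=-\mu^2\frac{(\zeta_1-\zeta_2)^2}{\zeta_1\zeta_2},\qquad
|p_1-p_2|\le\mu|\zeta_1-\zeta_2|\big(1+|\zeta_1\zeta_2|^{-1}\big).
\]
The distance between distinct momenta is bounded below, which gives (i).

For (ii), let $e_1,\dots,e_4$ be the elementary symmetric functions of the
$\zeta_i$, and let $\kappa=\sum k_i$. Then $e_1=\kappa/\mu$ and
$e_3=-e_4\kappa/\mu$. The sum
$\sum1/k_i=(2/\mu)\sum\zeta_i/(\zeta_i^2-1)$ is an odd symmetric polynomial
divided by $\prod(\zeta_i^2-1)$. Written in terms of the $e_i$, every monomial
of an odd symmetric polynomial contains $e_1$ or $e_3$.
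\end{proof}

\subsection*{The rapidly varying part of the metric}

Define
\[
\Phi=\sum_{p_1\ne p_2}\frac{X_{12}}{q_{12}},\qquad
u_s=\bar u-\frac{\ep\mu\bar\Phi}{2x^2},\qquad u_f=u-u_s.
\]
By (\ref{amp}) and Lemma \ref{kin}(i), $\Phi$ and $\Phi_x$ are bounded and
$\Box\Phi=S+[\frac34]$. We claim that
\begin{equation}
u_s'=[\tfrac74],\qquad u_s''=[\tfrac{11}4],\qquad
u_f=\frac{\ep\mu\Phi}{2x^2}+[\tfrac{11}4].\label{split}
\end{equation}
The first bound follows from $|h|<\infty$. The first equation of (\ref{wave})
gives $r\Box r=e^{2u}-(\pd r)^2-\ep\Theta/2=-\ep\mu S/2+[\frac34]$. The second
then gives $\Box u=\ep\mu S/(2x^2)+[\frac{11}4]$, and its mean is the second
bound.

For the third, the constraints (\ref{constr}) give
\[
\td z=-\ep\pd_t^{-2}\td\Pi+[1],\qquad\td z_x=-\ep\pd_t^{-1}\td Q+[1].
\]
Inserting these in (\ref{ext}) and using (\ref{N}), we find
\[
\Box\td\lambda=x^{-3}\sum_{\om_1\ne\om_2}c_{12}\,A_{p_1}A_{p_2}^*
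e^{-i(\om_1-\om_2)t}+[\tfrac{15}4]
\]
with tame constants $c_{12}$. Dividing each term of the sum by $q_{12}$
produces a function $\lambda_1=[3]$ with
$\Box(\td\lambda-\lambda_1)=[\frac{15}4]$. Integration from infinity gives
$\td\lambda=[\frac{11}4]$. Therefore
\[
\td u=-\frac{\td z}{2x^2}+[\tfrac{11}4]
=\frac{\ep\,\pd_t^{-2}\td\Pi}{2x^2}+[\tfrac{11}4].
\]
For constant $B=\mu\sigma_3$, (\ref{cons}) gives $\Box\Pi=\mu S_{tt}$ for
every superposition of plane waves. Comparing coefficients shows that
$\pd_t^{-2}\td\Pi=\mu\td\Phi+[\frac34]$. This proves (\ref{split}).

\subsection*{An almost conserved flux}

Put $b_s=\mu e^{u_s}$ and $B_s=b_s\sigma_3+\bar c\sigma_1$, so that
$B-B_s=\mu u_f\sigma_3+[\frac{11}4]$. Define
\[
\Pi_\om=\Psi_\om^\dagger(\om-B_s)\Psi_\om,\qquad
Y=\sum_\om\frac{\Pi_\om}{k_\om^2}.
\]
Then $Y\to\cM_1=0$ at infinity. From
$\Psi_\om'=i\sigma_2(\om-B_s)\Psi_\om+[2]$ we get
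\begin{equation}
P_\om=\frac{S_\om'}{2\om}+[1],\qquad
(\om^2-b_s^2)S_\om=b_s\Pi_\om+b_s\bar cP_\om-\frac\om2P_\om'+[2].
\label{modes}
\end{equation}
Differentiating $Y$, and using $(\om-\mu\sigma_3)v_p=k\sigma_2v_p$ in the term
that contains $B-B_s$, gives
\begin{equation}
Y'=-\sum_\om\frac{b_s'S_\om+\bar c'P_\om}{k_\om^2}
+i\mu\sum_{p_1,p_2}\Big(\frac1{k_1}-\frac1{k_2}\Big)\overline{u_fX_{12}}
+[\tfrac{11}4].\label{Yprime}
\end{equation}
In the first sum use (\ref{Smode}), (\ref{split}), (\ref{modes}) and
$\bar c'=x^{-2}+[\frac{11}4]$. After integration by parts, this term is
$-\mu^2\Gamma u_s'+[\frac74]'+[\frac52]$.

In the second sum insert (\ref{split}). Up to $[\frac{11}4]$ it becomes
\[
\frac{i\ep\mu^2}{2x^2}\sum\Big(\frac1{k_1}-\frac1{k_2}\Big)
\frac{X_{12}X_{34}}{q_{34}},
\]
summed over $p_1\ne p_2$ and $p_3\ne p_4$ with $\om_1-\om_2+\om_3-\om_4=0$.
Symmetrize under $(1,2)\leftrightarrow(3,4)$. The coefficient of
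$X_{12}X_{34}$ in the sum becomes one half of
\[
\frac1{q_{34}}\Big(\frac1{k_1}-\frac1{k_2}+\frac1{k_3}-\frac1{k_4}\Big)
+\Big(\frac1{k_3}-\frac1{k_4}\Big)\frac{q_{34}-q_{12}}{q_{12}q_{34}}.
\]
Let $\kappa=k_1-k_2+k_3-k_4$. Then $q_{34}-q_{12}=\kappa(k_1-k_2-k_3+k_4)$. By
Lemma \ref{kin}, applied to $p_1,-p_2,p_3,-p_4$, the whole coefficient is
$\kappa$ times a tame function. By (\ref{amp}),
$i\kappa X_{12}X_{34}=(X_{12}X_{34})'+[\frac34]$. So the second sum is
$[2]'+[\frac{11}4]$. Integrating (\ref{Yprime}) from infinity gives
\begin{equation}
Y=-\mu^2\Gamma u_s+[\tfrac32].\label{Y}
\end{equation}

\subsection*{The mass}

We have $\bar\Theta=\sum(b_sS_\om+\bar cP_\om)+[2]$. By (\ref{modes}),
\[
\bar\Theta=\sum_\om\frac{b_s^2\,\Pi_\om}{\om^2-b_s^2}+[0]''+[\tfrac34]'
+[\tfrac74].
\]
Expanding in $u_s$, the sum equals
$\mu^2Y+2(\mu^2\cM_1+\mu^4\cM_2)u_s+[\frac32]$. By (\ref{tuned}) and (\ref{Y})
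this is $\mu^4\Gamma\bar u+[\frac32]$. Also $\bar P=[0]'+[1]$. The mean of
(\ref{ext}) is therefore
\begin{align*}
\bar z''&=(4-\ep\mu^4\Gamma)\Big(\bar\lambda-\frac{\bar z}{2x^2}\Big)
+[0]''+[\tfrac34]'+[\tfrac32],\\
\bar\lambda''&=-\frac{\bar z'}{x^3}+\frac{2\bar z}{x^4}+x^{-3}[0]'+[\tfrac72].
\end{align*}

Remove the derivative terms as follows. Subtract the term $[0]$ of the first
line from $\bar z$, and then subtract the term $[\frac34]$ from the derivative
of the result. Finally subtract a term $[3]$ from $\bar\lambda'$, which also
absorbs the contribution $x^{-3}[0]'$ created by the first step. The modified
vector $V$ obeys an Euler system with source $[\frac32]$ and characteristic
polynomial
\[
j(j+1)\Big(j^2+j-\frac{\ep\mu^4\Gamma}2\Big).
\]
The roots are $0$, $\nu$, $-1$ and $-1-\nu$, with $\nu=0$ if $\Gamma=0$. For
small $\ep$ they all exceed $-3/2$, so $V$ is a homogeneous solution plus
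$[\frac32]$. The roots $0$ and $\nu$ do not contribute, because
$\bar z/x^2$ and $\bar\lambda$ decay.

If $\Gamma=0$, what remains is a combination of the two decaying solutions in
the proof of Lemma \ref{linear}, namely $u=-M/x$ and $\varrho=x_*-2M\log x$.
If $\Gamma>0$, the root $-1$ corresponds to $u=0$, $\varrho=x_*$, and the last
root contributes $u=O(x^{-1-\nu})$, $\varrho=O(x^{-\nu})$. The oscillating
parts are $\td u=[2]$ and $\td r=[1]$. This proves (d) and completes the proof
of the theorem.\hfill$\square$

\medskip

The mass $M$ is defined here by the $1/x$ term of the metric. The curvature
(\ref{Rtail}) decays only as $x^{-2}$, which is too slow for the usual ADM
fall-off conditions. This also places the solutions outside the asymptotic
class of \cite{bst,as}. The angular momentum vanishes by symmetry. By
(\ref{tail}), the Dirac charge inside radius $x$ grows linearly with $x$, as
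it does in \cite{mei}.

Negative frequencies cannot be avoided in this class. The mean of the
constraint $\cC_1=0$ forces $\cM_0=0$, and $\Pi_\om^\infty$ has the sign of
$\om$. The solutions are thus classical field configurations. They are not
normalizable one-particle states of positive frequency in the sense of
\cite{weinbaum}.

\section{Summary}

For every frequency above the fermion mass, we have constructed exact periodic
solutions of the Einstein-Dirac equations with a spin-averaged source. They
are analytic, causally geodesically complete, non-stationary and
asymptotically flat, and they come in families with arbitrarily many
parameters. They show that the behaviour of Mei's expansion, a $1/x$ standing
wave with curvature oscillating at order $1/x^2$, occurs in globally regular
spacetimes. Two conditions on the tail cancel its mean pressure and energy. A
third quantity, $\Gamma$, selects a Schwarzschild far field when it is zero
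and a massless one when it is positive.

We have not determined the sign of $M$, or whether it is nonzero, and we make
no claim about stability. The case of a pure spin state remains open. There
the metric is only axisymmetric, and gravitational waves would have to be
included in the balance at infinity.

\end{document}
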